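# Projective dimension of hypergraphs beyond the Levi bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bıyıkoğlu and Civan proved that the projective dimension of a hypergraph is at most the regularity of its Levi graph. This bound can be linear in the number $n$ of vertices when the projective dimension is 2. We prove a two-sided combinatorial estimate that determines the projective dimension of every hypergraph up to squaring, a logarithmic factor in the answer, and a factor $\log\log n$. We also turn the Levi inequality into an identity, and show that the regularity of every graph is within a factor $O(\log\log n)$ of its induced matching number. For gap-free graphs, this improves the logarithmic bound of Dao, Huneke and Schweig to a doubly logarithmic one.

## 1. Introduction

Fix a field $\Bbbk$. A *hypergraph* $H$ on an $n$-element set $V$ is a nonempty family of pairwise incomparable nonempty subsets of $V$. Let $I_H\subseteq S=\Bbbk[x_v:v\in V]$ be its edge ideal, and put $\operatorname{pd}(H)=\operatorname{pd}(S/I_H)$. The *Levi graph* $L(H)$ is the bipartite vertex–edge incidence graph of $H$.

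For a graph $G$, put $\operatorname{reg}(G)=\operatorname{reg}(S/I_G)$, and let $\operatorname{im}(G)$ be its induced matching number. Logarithms have base 2, and
$$\lambda(y)=\log\log\max\{y,2\}.$$

### Previous results

The main theorem of Bıyıkoğlu and Civan [1, Corollary 3.15] is
$$\operatorname{pd}(H)\le \operatorname{reg}(L(H)).\tag{1}$$
For a bipartite graph $B$ with sides $X,Y$, they also give [1, Theorem 4.16]
$$\operatorname{reg}(B)\le \tfrac12\bigl(\operatorname{im}(B)+\min\{|X|,|Y|\}\bigr).\tag{2}$$
Later work evaluates the right side of (1) for special classes [3, 4]. Other general upper bounds on projective dimension subtract a domination parameter from $n$ [7].

Every graph satisfies $\operatorname{im}(G)\le\operatorname{reg}(G)$ [12]. If $G$ has maximum degree $D$, then $\operatorname{reg}(G)\le D\operatorname{im}(G)$ [2]. For gap-free graphs, meaning $\operatorname{im}(G)=1$, the best general bounds I know are the $O(\log n)$ and $O(\log D)$ bounds of Dao, Huneke and Schweig [6].

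Constantinescu, Kahle and Varbaro [5] obtained $O(\log\log n)$ for gap-free graphs under a Cohen–Macaulay or top-homology hypothesis. Building on [11, 14], they also showed that gap-free graphs have unbounded regularity.

### New results

We use two parameters, both independent of the field.

* $b(H)$ is the largest size of a minimal vertex cover, that is, the big height of $I_H$.
* $d(H)$ is the least integer $d\ge0$ such that, for every $W\subseteq V$, the family $\{e\cap W:e\in H\}$ has at most $\binom{|W|+d}{d}$ inclusion-minimal members.

Thus $d(H)$ measures the number of generators of the monomial localizations of $I_H$.

**Theorem A.** *Let $H$ have at least two edges, and put $b=b(H)$ and $d=d(H)$. Then*
$$\max\{b,d+1\}\le \operatorname{pd}(H)\le 2bd\bigl(\lambda(n)+2\log b+10\bigr).$$

The lower bounds are essentially classical; the upper bound is the new result. If $p=\operatorname{pd}(H)$, the upper bound is always $O\bigl(p^2(\log p+\log\log n)\bigr)$.

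The Levi bound has no such guarantee. In Example 1 it is at least $n/2$, while Theorem A gives at most $4\lambda(n)+48$. The next theorem identifies what the Levi bound measures and improves (2).

**Theorem B.** *Let $H$ have $m$ edges, and put $\nu=\operatorname{im}(L(H))$. Then*
$$\nu\le\operatorname{reg}(L(H))=\max_{\emptyset\ne H'\subseteq H}\operatorname{pd}(H')\le 2\nu\left(\lambda\Bigl(\frac{\min\{n,m\}}{\nu}\Bigr)+8\right).$$
*The upper bound holds for the regularity of every bipartite graph with sides of sizes $n,m$ and induced matching number $\nu\ge1$.*

The identity is the easy part, and extends a statement for graphs in [1, Proposition 4.2]. The doubly logarithmic estimate holds without bipartiteness.

**Theorem C.** *Let $G$ have $n$ vertices, maximum degree $D$, and $\operatorname{im}(G)=k\ge1$. Then*
$$\operatorname{reg}(G)\le 6k\bigl(\lambda(n/(3k))+9\bigr)
\qquad\text{and}\qquad
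\operatorname{reg}(G)\le 6k\bigl(\lambda(D)+10\bigr).$$

For $k=1$, this gives the doubly logarithmic order of [5] with no additional hypothesis. By [5], the virtual cohomological dimension of a Coxeter group is the maximum, over all fields, of the regularity of its nerve. Hence a hyperbolic right-angled Coxeter group with $n$ generators has virtual cohomological dimension at most $6\lambda(n)+54$.

**Theorem D.**

1. *The upper bound in Theorem A is attained within an absolute constant factor by hypergraphs with $b$ and $d$ both arbitrarily large.*
2. *For every $p\ge2$ there is a hypergraph $H_p$ with $\operatorname{im}(L(H_p))=2$, with $b(H_p),d(H_p)\le2$, and with $\operatorname{pd}(H_p)\ge p$ over every field.*

Part 2 shows that the dependence on $n$ cannot be removed from Theorems A–C. In the language of [15], it gives complexes with comatching number 2 and arbitrarily large Leray number. That paper gives one with comatching number 2 that is not 2-Leray.

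There are two limitations. Theorem A is not numerically smaller than (1) for every hypergraph, since (1) is sometimes an equality. Also, the hypergraphs $H_p$ have tower-type size, so they force only a dependence of order $\log^* n$. I do not know whether $\log\log n$ is optimal for bounded parameters.

## 2. Preliminaries

A simplicial complex $\Delta$ on $V$ need not contain every singleton. All homology has coefficients in $\Bbbk$. We use $\widetilde H_{-1}(\{\emptyset\})=\Bbbk$, and the void complex has zero homology. By Hochster's formula,
$$\operatorname{reg}\Delta:=\operatorname{reg}\Bbbk[\Delta]
=\max\{j:\widetilde H_{j-1}(\Delta[W])\ne0\text{ for some }W\subseteq V\}.$$
In particular, $\operatorname{reg}(G)=\operatorname{reg}\operatorname{Ind}(G)$, where $\operatorname{Ind}(G)$ is the independence complex.

Let $\Delta_H$ be the complex with facets $V\setminus e$, for $e\in H$. Its minimal nonfaces are the minimal vertex covers of $H$. The facets of $\Delta_H[W]$ are the complements in $W$ of the minimal traces $e\cap W$. Terai's duality [16] states that
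$$\operatorname{pd}(H)=\operatorname{reg}\Delta_H+1.\tag{3}$$

For disjoint $\sigma,U\subseteq V$, define
$$\Delta(\sigma,U)=\{\tau\subseteq U:\sigma\cup\tau\in\Delta\},
\qquad h_j(\sigma,U)=\widetilde H_{j-1}(\Delta(\sigma,U)).$$
Call $(\sigma,U)$ *$j$-live* if $h_j(\sigma,U)\ne0$, and *live* if it is $j$-live for some $j$.

**Lemma 1.** *Let $(\sigma,U)$ be $j$-live.*

* (a) *We have $\sigma\in\Delta$ and $0\le j\le|U|$, and $\Delta(\sigma,U)$ has no cone point.*
* (b) *For $x\in U$, either $(\sigma,U-x)$ is $j$-live or $(\sigma+x,U-x)$ is $(j-1)$-live.*
* (c) *For every $A\subseteq U$ there is $T\subseteq U\setminus A$ such that $(\sigma\cup T,A)$ is live.*
* (d) *We have $\operatorname{reg}\Delta[\sigma\cup U]\ge j$.*

*Proof.* Part (a) is immediate. For any disjoint $\sigma,U$ and any $x\in U$, the link–deletion sequence
$$h_{j+1}(\sigma,U)\to h_j(\sigma+x,U-x)\to h_j(\sigma,U-x)\to h_j(\sigma,U)\to h_{j-1}(\sigma+x,U-x)$$
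is exact. Its last three terms give (b). Applying (b) successively to the elements of $U\setminus A$ gives (c).

The first three terms show that any element of the first set of a live pair can be either discarded or moved to the second set, leaving a live pair of at least the same degree. Doing this for every element of $\sigma$ gives (d). ∎

## 3. Separating families

Call a family $\mathcal Z\subseteq2^V$ *separating for $\Delta$* if, for every live pair $(\sigma,U)$, some $Z\in\mathcal Z$ satisfies
$$\sigma\subseteq Z,\qquad Z\cap U=\emptyset.$$

The key fact is that a small separating family lets us discard most vertices while losing little regularity. The proof combines vertex-minimal homology, as used in [2, 5, 6], with a binomial recursion like the one for decision trees in [8]. The additional ingredient is a set $E$ of vertices protected from deletion.

**Lemma 2.** *Let $r=\operatorname{reg}\Delta$, and let $q,t$ be positive integers. Suppose $\Delta$ has a separating family $\mathcal Z$ with*
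$$|\mathcal Z|<\binom{q+t}{t}.$$
*Then some $W\subseteq V$ satisfies*
$$r\le |W|\le q+t-2,\qquad \operatorname{reg}\Delta[W]>r-t.$$

*Proof.* Call $(\sigma,U)$ *good* if it is $(r-|\sigma|)$-live. It suffices to find a good pair with $|\sigma|<t$ and $|U|<q$, since $W=\sigma\cup U$ then works by Lemma 1(a),(d). Suppose there is no such pair.

**Claim.** Let $(\sigma,U)$ be good and let $E\subseteq U$. Suppose
$$\alpha=t-|\sigma|\ge0,\qquad \gamma=q-|E|\ge0.$$
Then at least $\binom{\alpha+\gamma}{\alpha}$ members of $\mathcal Z$ contain $\sigma$ and avoid $E$.

We induct on $\alpha+\gamma$. If $\alpha=0$ or $\gamma=0$, the definition of a separating family supplies the one required member.

Otherwise, shrink $U$ to be inclusion-minimal subject to $E\subseteq U$ and $(\sigma,U)$ being good. Since $|\sigma|<t$, our supposition gives $|U|\ge q>|E|$. Choose $x\in U\setminus E$. By minimality, $(\sigma,U-x)$ is not good. Hence $(\sigma+x,U-x)$ is good, by Lemma 1(b).

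Now count the members of $\mathcal Z$ that contain $\sigma$ and avoid $E$.

* Induction applied to $(\sigma+x,U-x)$ and $E$ gives at least $\binom{\alpha+\gamma-1}{\alpha-1}$ that contain $x$.
* Induction applied to $(\sigma,U)$ and $E+x$ gives at least $\binom{\alpha+\gamma-1}{\alpha}$ that avoid $x$.

Pascal's identity proves the claim.

By the definition of $r$, some pair $(\emptyset,U)$ is good. The claim with $E=\emptyset$ gives $|\mathcal Z|\ge\binom{q+t}{t}$, a contradiction. ∎

**Proposition 3.** *Let $\Delta$ be a complex on $n$ points, let $K\ge1$ be an integer, and let $c\ge1$. Suppose that whenever $|W|\ge K$, the complex $\Delta[W]$ has a separating family of size at most $(c|W|/K)^K$. Then*
$$\operatorname{reg}\Delta\le2K\bigl(\lambda(n/K)+2\log c+4\bigr).$$

*Proof.* Start with $W=V$. While $N=|W|>8cK$, put
$$t=2K,\qquad q=\left\lfloor t\sqrt{cN/K}\right\rfloor+1-t.$$
Then $q\ge1$ and
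$$\binom{q+t}{t}\ge\left(\frac{q+t}{t}\right)^t>(cN/K)^K.$$
Lemma 2 replaces $W$ by a subset of size at most $2K\sqrt{cN/K}$, and regularity falls by less than $2K$.

In this step the quantity $y=|W|/(4cK)$ is replaced by at most $\sqrt y$. We stop when $y\le2$, so there are at most $\lambda(n/K)+1$ steps.

Consider the final set $W$. If $|W|<K$, then $\operatorname{reg}\Delta[W]<K$. Otherwise $\Delta[W]$ has a separating family of size at most $(8c^2)^K$. Take
$$q=t=\lfloor K\log(8c^2)\rfloor+1.$$
Since $\binom{2t}{t}\ge2^t>(8c^2)^K$, Lemma 2 gives
$$\operatorname{reg}\Delta[W]\le2t-2\le2K(3+2\log c).$$
Adding the losses from the earlier steps proves the result. ∎

Below we write $\binom{N}{\le a}=\sum_{i\le a}\binom Ni$, and use the standard estimate $\binom{N}{\le a}\le(\mathrm eN/a)^a$ for $N\ge a\ge1$.

## 4. Proof of Theorem A

**Lemma 4.** *Suppose every minimal nonface of $\Delta$ has size at most $b$, where $b\ge1$. Then the intersections of $b$ facets, with repetitions allowed, form a separating family.*

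*Proof.* First let $T,A\subseteq U$ be disjoint. Every minimal nonface $M'$ of $\Delta(\sigma\cup T,A)$ has the form $M\cap A$ for a minimal nonface $M$ of $\Delta(\sigma,U)$. Indeed, choose such an $M$ inside $T\cup M'$. Then $M\cap A\subseteq M'$ is a nonface of $\Delta(\sigma\cup T,A)$, so equality holds.

In particular, all minimal nonfaces of every $\Delta(\sigma,U)$ have size at most $b$. It therefore suffices to prove the following by induction on $\beta$:

> If $(\sigma,U)$ is live and the minimal nonfaces of $\Delta(\sigma,U)$ have size at most $\beta$, then there are facets $F_1,\dots,F_\beta$ of $\Delta$ containing $\sigma$ with $U\cap F_1\cap\dots\cap F_\beta=\emptyset$.

If $\beta=0$, there are no nonfaces, because $\sigma\in\Delta$. Thus $\Delta(\sigma,U)$ is the full simplex on $U$, and liveness forces $U=\emptyset$.

For $\beta\ge1$, choose a facet $F_1\supseteq\sigma$ and put $A=F_1\cap U$. By Lemma 1(c), some pair $(\sigma\cup T,A)$ with $T\subseteq U\setminus A$ is live.

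Since $A$ is a face of $\Delta(\sigma,U)$, every minimal nonface of that complex has an element outside $A$. By the first paragraph, the minimal nonfaces of $\Delta(\sigma\cup T,A)$ have size at most $\beta-1$. Induction supplies facets $F_2,\dots,F_\beta$ containing $\sigma\cup T$ with $A\cap F_2\cap\dots\cap F_\beta=\emptyset$, as required. ∎

**The upper bound.** Since $H$ has at least two edges, $d\ge1$. Put $K=bd$, and let $N=|W|\ge K$. The complex $\Delta_H[W]$ has at most $\binom{N+d}{d}$ facets, and its minimal nonfaces have size at most $b$. By Lemma 4, it has a separating family of size at most
$$\binom{N+d}{d}^{b}\le(2\mathrm eN/d)^{bd}=(2\mathrm ebN/K)^K.$$
Apply Proposition 3 with $c=2\mathrm eb$. Since $2\log(2\mathrm e)<5$, equation (3) gives
$$\operatorname{pd}(H)\le1+2bd\bigl(\lambda(n)+2\log b+9\bigr),$$
which implies the stated bound.

**The lower bounds.** A minimal nonface of size $b$ induces the boundary of a simplex. Thus $\operatorname{reg}\Delta_H\ge b-1$, and $\operatorname{pd}(H)\ge b$.

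The inequality $\operatorname{pd}(H)\ge d+1$ follows by applying the next lemma to every $\Delta_H[W]$. It is a form of the Bayer–Mumford bound on arithmetic degree [17]; we include a proof.

**Lemma 5.** *A complex $\Delta$ on $N$ points with $\operatorname{reg}\Delta\le r$ has at most $\binom{N+r}{r}$ facets.*

*Proof.* We may assume that $\Delta$ has a nonempty face and that $\Bbbk$ is infinite. Choose general linear forms $\theta_1,\dots,\theta_{N-1}$. In particular, all square minors of their coefficient matrix are nonzero. Put
$$R_i=\Bbbk[\Delta]/(\theta_1,\dots,\theta_i),\qquad X_i=\operatorname{Proj}R_i.$$
Quotienting by a general linear form does not increase regularity [9, §20.5]. Hence $H^1_{\mathfrak m}(R_i)_r=0$, and the forms of degree $r$ surject onto $H^0(X_i,\mathcal O_{X_i}(r))$.

Let $F$ be a facet of size $i+1$. The forms $\theta_1,\dots,\theta_i$ have a unique common projective zero $p_F$ supported in $F$, and its support is exactly $F$. Since $F$ is maximal, $p_F$ is the only point of $X_i$ at which all coordinates in $F$ are nonzero. Thus it is isolated in $X_i$.

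There is therefore a form $f_F$ of degree $r$ that is nonzero at $p_F$ and vanishes at all other points of $X_i$. These include $p_{F'}$ for every other facet $F'$ with $|F'|\ge|F|$.

Order the facets by size. The matrix $(f_F(p_{F'}))$ is triangular with nonzero diagonal. The forms $f_F$ are linearly independent, so their number is at most $\binom{N+r-1}{r}$. ∎

This proves Theorem A.

## 5. Proof of Theorem B

Let $B$ be bipartite with sides $X,Y$ and $\operatorname{im}(B)=\nu\ge1$. For $\emptyset\ne Y'\subseteq Y$, put
$$\Delta_{Y'}=\{\sigma\subseteq X:Y'\not\subseteq N(\sigma)\},$$
where $N(\sigma)$ is the set of vertices adjacent to some member of $\sigma$.

**The identity.** For nonempty $W\subseteq X$, we have
$$\widetilde H_j(\operatorname{Ind}(B[W\cup Y']))\cong\widetilde H_{j-1}(\Delta_{Y'}[W]).\tag{4}$$
This is the homological form of the Nagel–Reiner suspension theorem [13], which also underlies (1).

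To check it, let $\Sigma$ consist of the sets $\sigma\cup\tau$ with $\sigma\in\Delta_{Y'}[W]$ and $\tau\subseteq Y'\setminus N(\sigma)$. Filter its augmented chain complex by $|\sigma|$. The graded pieces are direct sums of shifted augmented chain complexes of nonempty simplices, so $\Sigma$ is acyclic. The independence complex is $2^W\cup\Sigma$, and $2^W\cap\Sigma=\Delta_{Y'}[W]$. Mayer–Vietoris gives (4).

Induced subgraphs contained in one side have no edges, and $\operatorname{reg}(B)\ge1$. Therefore (4) gives
$$\operatorname{reg}(B)=1+\max_{\emptyset\ne Y'\subseteq Y}\operatorname{reg}\Delta_{Y'}.\tag{5}$$
For $B=L(H)$, take $X=V$ and $Y=H$. Equations (3) and (5) give the identity in Theorem B. The lower bound $\nu$ is [12].

**The upper bound.** Fix $Y'$ and $W$, and take neighbourhoods in $B[W\cup Y']$. For $\sigma\subseteq W$, define
$$\operatorname{cl}(\sigma)=\{x\in W:N(x)\subseteq N(\sigma)\}.$$
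These sets form a separating family for $\Delta_{Y'}[W]$. Indeed, $\sigma\subseteq\operatorname{cl}(\sigma)$, and for a live pair $(\sigma,U)$, any element of $U\cap\operatorname{cl}(\sigma)$ would be a cone point.

Choose a minimal $\sigma'\subseteq\sigma$ with $N(\sigma')=N(\sigma)$. Each member of $\sigma'$ has a neighbour adjacent to no other member. These edges form an induced matching, so $|\sigma'|\le\nu$. Since $\operatorname{cl}(\sigma)=\operatorname{cl}(\sigma')$, the separating family has size at most
$$\binom{|W|}{\le\nu}.\tag{6}$$

Apply Proposition 3 with $K=\nu$ and $c=\mathrm e$. Since $2\log\mathrm e<3$, equation (5) gives
$$\operatorname{reg}(B)\le1+2\nu\bigl(\lambda(|X|/\nu)+7\bigr).$$
We may take $X$ to be the smaller side. This proves Theorem B. ∎

For later use, note that
$$b(H),\,d(H)\le\operatorname{im}(L(H)).\tag{7}$$
For $b$, each vertex of a minimal cover lies in an edge containing no other vertex of the cover. For $d$, each facet $F$ of $\Delta_H[W]$ gives a live pair $(F,W\setminus F)$, so $F$ belongs to every separating family. Now use (6) and $\binom{N}{\le\nu}\le\binom{N+\nu}{\nu}$.

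## 6. Proof of Theorem C

The following is a version of the classical bound on maximal independent sets in graphs without large induced matchings; see [10].

**Lemma 6.** *A graph on $N$ vertices with induced matching number at most $k$ has at most $\binom{N}{\le2k}$ maximal independent sets.*

*Proof.* Let $f(G)$ count the maximal independent sets. Fix a vertex $v$, and let $F$ be a maximal independent set.

If $F-v$ is maximal in $G-v$, it determines $F$. Otherwise $v\in F$, and some neighbour $w$ of $v$ has no other neighbour in $F$. Then $F-v$ is maximal independent in $G-N[v]-N[w]$. Thus
$$f(G)\le f(G-v)+\sum_{w\in N(v)}f(G-N[v]-N[w]).$$

The number of induced matchings, including the empty one, satisfies this recursion with equality. Both counts equal 1 for the graph with no vertices. So $f(G)$ is at most the number of induced matchings, each of which is determined by its set of at most $2k$ vertices. ∎

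**Lemma 7.** *Suppose $\operatorname{im}(G)\le k$. The sets $F\setminus N(T)$, where $F$ is maximal independent and $|T|\le k$, form a separating family for $\operatorname{Ind}(G)$.*

*Proof.* We use a domination argument in the spirit of Aharoni, Berger and Ziv [18].

Let $(\sigma,U)$ be live. Choose a maximal independent set $F\supseteq\sigma$ and put $A=F\cap U$. By Lemma 1(c), some pair $(\sigma\cup T_0,A)$ with $T_0\subseteq U\setminus A$ is live. In particular, $\sigma\cup T_0$ is independent. Moreover $A\subseteq N(T_0)$, since an element of $A\setminus N(T_0)$ would be a cone point.

Choose a minimal $T\subseteq T_0$ with $A\subseteq N(T)$. Each member of $T$ has a neighbour in $A$ adjacent to no other member of $T$. Both $T$ and $A$ are independent, so these edges form an induced matching. Hence $|T|\le k$.

Finally, $F\setminus N(T)$ contains $\sigma$ and avoids $U$. ∎

Now let $N=|W|\ge3k$. Lemmas 6 and 7 give a separating family for $\operatorname{Ind}(G[W])$ of size at most
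$$\left(\frac{\mathrm eN}{2k}\right)^{2k}\left(\frac{\mathrm eN}{k}\right)^k
=\left(\frac{cN}{3k}\right)^{3k},\qquad c=\frac{3\mathrm e}{4^{1/3}}.$$
Since $2\log c<5$, Proposition 3 with $K=3k$ gives the first bound in Theorem C.

For the second bound, delete isolated vertices, which does not change regularity. Let $M$ be the vertex set of a maximum induced matching. Then $M\subseteq N(M)$, and every edge has an endpoint in $N(M)$. Every vertex therefore lies in $N(N(M))$, so $n\le2kD^2$. Hence
$$\lambda(n/(3k))\le\lambda(D^2)\le\lambda(D)+1,$$
and the second bound follows. ∎

## 7. Examples and proof of Theorem D

### How far the Levi bound can fail

**Example 1** (the Alexander dual of an example in [1]). For $q\ge2$, take vertices $x_1,\dots,x_q,w_1,\dots,w_q$ and edges
$$e_0=\{w_1,\dots,w_q\},\qquad e_i=e_0-w_i+x_i\quad(1\le i\le q).$$
Then $\Delta_H$ is the clique complex of a noncomplete chordal graph. Its regularity is 1, so $\operatorname{pd}(H)=2$. Thus $b\le2$ and $d=1$, and the upper bound in Theorem A is at most $4\lambda(n)+48$.

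The incidences $x_ie_i$ form an induced matching, so $\operatorname{reg}(L(H))\ge q=n/2$.

**Example 2.** Problem 3.11 of [1] asks, in our notation, whether (1) is an equality when $\Delta_H$ is *prime*, meaning that deleting any vertex lowers its regularity. The answer is no.

Glue the complex of Example 1 to a triangulated 2-sphere $P$, identifying its vertices with $2q$ pairwise nonadjacent vertices of $P$. Call the union $\Delta$, and let $H$ consist of the complements of its facets.

The two pieces meet in a 0-dimensional complex, so Mayer–Vietoris gives $\widetilde H_j(\Delta[W])\cong\widetilde H_j(P[W])$ for $j\ge2$. Hence $\Delta$ is prime of regularity 3, and $\operatorname{pd}(H)=4$. The facets from Example 1 remain facets, so $\operatorname{reg}(L(H))\ge q$.

### Proof of Theorem D(1)

Choose integers $\delta\ge4$ and $h$ with $2^h\ge\delta$. Put $a=4^h$ and $s=h(\delta-2)$, and define $H$ by
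$$I_H=\sum_{i=1}^{a}\ \prod_{j=1}^{s}(x_{ij},y_{ij}).$$
Each summand has big height 2. Its associated complex is the boundary of the $s$-dimensional cross-polytope, so its quotient has projective dimension $s+1$. Both invariants add over disjoint sets of variables. Therefore
$$b=2a,\qquad \operatorname{pd}(H)=a(s+1).$$

If $W$ is not a vertex cover, its only minimal trace is $\emptyset$. If it is a vertex cover, then $|W|\ge2a$, and the number of minimal traces is at most
$$|H|=a2^s=2^{h\delta}\le(a/\delta)^\delta\le\binom{|W|+\delta}{\delta}.$$
Thus $d\le\delta$. Since $s\ge h\delta/2$ and $\log b=2h+1\le3h$,
$$\operatorname{pd}(H)\ge\tfrac1{12}\,b\delta\log b.$$

Also $n=2as\le b^2$ and $\log b\ge5$, so the upper bound in Theorem A is at most $10bd\log b$. It is therefore attained within a factor 120. The same inequalities give $d\ge\delta/120$, so $b$ and $d$ can both be arbitrarily large. ∎

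### Proof of Theorem D(2)

We adapt the reflection-and-thickening construction of Osajda [14], also used in [5]. For our purpose a single finite cube suffices at each step.

Let $H$ be a uniform hypergraph on $V$. Define $H^+$ on $\{0,1\}^V$ by taking the edges
$$e_f=\{g\in\{0,1\}^V:g|_e\ne f\},\qquad e\in H,\quad f\in\{0,1\}^e.$$
These sets are nonempty and have equal size, so $H^+$ is again a uniform hypergraph.

**Claim 1.** If $\operatorname{im}(L(H))\le2$, then $\operatorname{im}(L(H^+))\le2$.

Suppose $L(H^+)$ has an induced matching of size 3. Then there are $g_i,e_i,f_i$, for $1\le i\le3$, such that
$$g_j|_{e_i}=f_i\quad\Longleftrightarrow\quad i\ne j.$$
Choose $v_i\in e_i$ with $g_i(v_i)\ne f_i(v_i)$. If $v_i\in e_j$ for some $j\ne i$, let $l$ be the third index. Then
$$g_i(v_i)=f_j(v_i)=g_l(v_i)=f_i(v_i),$$
a contradiction. Thus the incidences $v_ie_i$ form an induced matching of size 3 in $L(H)$. This proves Claim 1.

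**Claim 2.** For $j\ge1$, the space $\widetilde H_{j-1}(\Delta_H)$ is a direct summand of $\widetilde H_j(\Delta_{H^+})$.

The facets of $\Delta_{H^+}$ are the vertex sets of the cube faces
$$Q_{e,f}=\{z\in[0,1]^V:z|_e=f\}.$$
A collection of cube faces has a common point exactly when it has a common vertex. All nonempty intersections in either cover are contractible. The nerve theorem therefore gives
$$\Delta_{H^+}\simeq Q:=\bigcup_{e,f}Q_{e,f}.$$
The cells of $Q$ are exactly the cube faces whose set of free coordinates belongs to $\Delta_H$.

We now use the standard splitting for such a complex, known as a real moment-angle complex. Give the cellular chain complex of $[0,1]$ the basis $[0],u,\iota$, where $u=[1]-[0]$ and $\partial\iota=u$. The cellular chains of $Q$ have a basis of tensors in these three symbols whose set of $\iota$-positions lies in $\Delta_H$.

The differential preserves the set of $[0]$-positions. The tensors with no such position thus span a direct summand. This summand is the augmented chain complex of $\Delta_H$, shifted up by one degree. Claim 2 follows.

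Start with $H_2=\{\{1\},\{2\}\}$, for which $\Delta_{H_2}$ consists of two points, and put $H_{p+1}=H_p^+$. Claim 2 gives $\widetilde H_{p-2}(\Delta_{H_p})\ne0$, so $\operatorname{pd}(H_p)\ge p$ by (3).

Claim 1 gives $\operatorname{im}(L(H_p))\le2$. Equality holds because $H_p$ has two incomparable edges. Finally, (7) gives $b(H_p),d(H_p)\le2$. ∎

## References

1. T. Bıyıkoğlu and Y. Civan, *Projective dimension of (hyper)graphs and the Castelnuovo–Mumford regularity of bipartite graphs*, arXiv:1605.02956.
2. T. Bıyıkoğlu and Y. Civan, *Castelnuovo–Mumford regularity of graphs*, Combinatorica 38 (2018).
3. Y. Civan, Z. Deniz, O. Duginov and M. A. Yetim, *Chordal bipartite graphs, biclique vertex partitions and Castelnuovo–Mumford regularity of 1-subdivision graphs*, arXiv:2410.15213.
4. Y. Civan and A. Singh, *Projective dimension of closed neighborhood hypergraphs via extended double covers*, arXiv:2610.06556.
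5. A. Constantinescu, T. Kahle and M. Varbaro, *Linear syzygies, hyperbolic Coxeter groups and regularity*, arXiv:1705.01802.
6. H. Dao, C. Huneke and J. Schweig, *Bounds on the regularity and projective dimension of ideals associated to graphs*, arXiv:1110.2570.
7. H. Dao and J. Schweig, *Bounding the projective dimension of a square-free monomial ideal via domination in clutters*, arXiv:1301.2665.
8. A. Ehrenfeucht and D. Haussler, *Learning decision trees from random examples*, Inform. and Comput. 82 (1989).
9. D. Eisenbud, *Commutative Algebra with a View Toward Algebraic Geometry*, Springer, 1995.
10. M. Farber, M. Hujter and Z. Tuza, *An upper bound on the number of cliques in a graph*, Networks 23 (1993).
11. T. Januszkiewicz and J. Świątkowski, *Hyperbolic Coxeter groups of large dimension*, Comment. Math. Helv. 78 (2003).
12. M. Katzman, *Characteristic-independence of Betti numbers of graph ideals*, J. Combin. Theory Ser. A 113 (2006).
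13. U. Nagel and V. Reiner, *Betti numbers of monomial ideals and shifted skew shapes*, Electron. J. Combin. 16 (2009).
14. D. Osajda, *A construction of hyperbolic Coxeter groups*, arXiv:1003.0774.
15. C. Pohoata, K. Yang and S. Zhang, *Colorful Helly via induced matchings*, arXiv:2501.17149.
16. N. Terai, *Alexander duality theorem and Stanley–Reisner rings*, Sūrikaisekikenkyūsho Kōkyūroku 1078 (1999).
17. D. Bayer and D. Mumford, *What can be computed in algebraic geometry?*, in Computational Algebraic Geometry and Commutative Algebra, Cambridge University Press, 1993.
18. R. Aharoni, E. Berger and R. Ziv, *A tree version of König's theorem*, Combinatorica 22 (2002).
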